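# Banach superalgebras and the whole Picard spectrum of K-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aretz and Stehouwer showed that finite-dimensional superalgebras realize the bottom three Postnikov layers of the Picard spectrum of $KO$. We realize all layers. After localizing the Morita category of all real Banach superalgebras at the dimension drop inclusions, graded $K$-theory identifies its Picard spectrum with that of $KO$. We also classify the dualizable objects before this localization. This proves the expectation of Aretz and Stehouwer that every invertible Banach superalgebra is equivalent to a finite-dimensional semisimple one. The same results hold over $\mathbb C$.

## 1. Introduction

Let $(\mathbb F,K)$ be $(\mathbb R,KO)$ or $(\mathbb C,KU)$. An *algebra* is a unital $\mathbb Z/2$-graded Banach $\mathbb F$-algebra. Homomorphisms are bounded, even and, unless stated otherwise, unital. The symbol $\otimes$ denotes the completed projective graded tensor product, with unit $\mathbf 1=\mathbb F$. We write $\mathrm{Cl}_k$ for the Clifford algebras over $\mathbb F$, and $M_p$ for the trivially graded matrix algebra.

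In the Morita $(2,1)$-category $\mathrm{Bim}$ of [AS], a morphism $A\to B$ is a graded Banach $(B,A)$-bimodule that is finitely generated projective over $B$. Let $\mathcal B$ be its localization at the homotopy equivalences. Let $\mathcal B^{\rm fd}\subset\mathcal B$ be the full subcategory of finite-dimensional semisimple algebras. We write $\mathrm{pic}$ for the connective spectrum of invertible objects, and $\mathrm{pic}(K)=\mathrm{pic}(\mathrm{Mod}(K))$.

### Previous results

Aretz and Stehouwer construct a lax symmetric monoidal functor $K^{\rm gr}\colon\mathcal B\to\mathrm{Mod}(K)$. Their Theorem C and its complex analogue say that it induces a map $\mathrm{pic}(\mathcal B^{\rm fd})\to\mathrm{pic}(K)$ that splits off $\tau_{\le2}\mathrm{pic}(KO)$, respectively $\tau_{\le3}\mathrm{pic}(KU)$. These truncations had been identified abstractly by Beardsley, Luecke and Morava [BLM]. Aretz [A] has since used the finite-dimensional Picard spectrum to construct the $\mathbb E_\infty$ spin orientation. In [AS, §3.4] the authors state, as an expectation, that $\mathrm{pic}(\mathcal B^{\rm fd})\to\mathrm{pic}(\mathcal B)$ is an equivalence.

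Over $\mathbb C$, the higher layers have an operator algebraic model. Dadarlat and Pennig [DP1, DP2] obtain the unit spectra of $KU$ and its localizations from automorphisms of stabilized, Clifford-graded, strongly self-absorbing $C^*$-algebras. They also classify bundles with these prescribed fibres.

### New results

For coprime $p,q\ge1$, consider the dimension drop algebra of Jiang and Su [JS] with coefficients in $A$:
$$Z_{p,q}(A)=\{\omega\in C([0,1],M_p\otimes M_q\otimes A):\ \omega(0)\in M_p\otimes1\otimes A,\ \ \omega(1)\in1\otimes M_q\otimes A\}.$$
Let $\iota_{p,q}\colon A\to Z_{p,q}(A)$ be the inclusion of constants. Inverting only the maps $\iota_{1,1}$ in $\mathrm{Bim}$ gives $\mathcal B$. Let $\mathcal B_Z$ be obtained by inverting all the $\iota_{p,q}$. This definition involves neither group completion nor Bott inversion.

**Theorem 1.** *The localization $\mathcal B\to\mathcal B_Z$ is symmetric monoidal. The functor $K^{\rm gr}$ factors through it and induces an equivalence of spectra*
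$$\mathrm{pic}(\mathcal B_Z)\xrightarrow{\ \simeq\ }\mathrm{pic}(K).$$

Let $\mathcal B[1/n]$ be the localization of $\mathcal B$ at the diagonal inclusions $A\to M_n\otimes A$.

**Theorem 2.** *For every $n\ge2$, graded $K$-theory induces an equivalence $\mathrm{pic}(\mathcal B[1/n])\simeq\mathrm{pic}(K[1/n])$.*

The last theorem shows that localizing is necessary: infinite-dimensional algebras alone contribute nothing further.

**Theorem 3.** *An algebra $A$ is dualizable in $\mathcal B$ if and only if there are a finite-dimensional semisimple graded unital subalgebra $S\subset A$ and a homomorphic retraction $A\to S$ such that $A\to S\subset A$ is homotopic to the identity through homomorphisms.*

*Moreover, $\mathrm{pic}(\mathcal B^{\rm fd})\to\mathrm{pic}(\mathcal B)$ is an equivalence. Thus Theorem C of [AS] holds without its finite-dimensionality and semisimplicity hypotheses.*

In particular, the split inclusion of [AS] is the map on Picard spectra induced by $\mathcal B\to\mathcal B_Z$.

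To my knowledge all three theorems are new over both fields. Over $\mathbb C$, the positive-degree parts of Theorems 1 and 2 parallel [DP2]. Two ideas are borrowed. Using dimension drop algebras to glue matrix stabilizations comes from $C^*$-algebra theory [RW]. The effect of inverting an integer in an $\mathbb E_\infty$-monoid is studied by Ramzi and Yakerson [RY], and §4 adapts their arguments. The main new steps are the computation of the mapping spaces of $\mathcal B_Z$ (§5) and the control of arbitrary dualizable and invertible algebras (§§6–7).

## 2. Results that we use

The first four facts are from [AS].

**(I1)** [AS, §2.6; used in graded form in §3.4.] The $\infty$-category $\mathcal B$ is symmetric monoidal, with mapping spaces
$$\mathrm{Map}(C,B)\simeq|\mathrm{Bim}(C,C(\Delta^\bullet,B))|.$$
Every finitely generated projective $C(\Delta^k,B)$-module is extended from $B$.

**(I2)** [AS, §§3.1, 3.2, 3.4; W.] A finite-dimensional semisimple algebra $S$ is dualizable with dual $S^{\rm op}$. It is equivalent in $\mathcal B$ to a finite product of algebras of the form $\mathrm{Cl}_k$ or, when $\mathbb F=\mathbb R$, of the form $\mathbb C\otimes\mathrm{Cl}_k$. Each $\mathrm{Cl}_k$ is invertible. Over $\mathbb C$ we have $\mathrm{Cl}_2\simeq\mathbf 1$. Over $\mathbb R$ we have $\mathrm{Cl}_8\simeq\mathbf 1$, $\mathrm{Cl}_4\simeq\mathbb H$ and $\mathbb C\otimes\mathrm{Cl}_2\simeq\mathbb C$.

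**(I3)** [AS, Theorem B, §§3.3, 3.4, 4.2.] The functor $K^{\rm gr}$ is lax symmetric monoidal, with $K^{\rm gr}(\mathbf 1)=K$ and $K^{\rm gr}(\mathrm{Cl}_k)\simeq\Sigma^kK$. For $S$ finite-dimensional semisimple and $A$ arbitrary, the structure map
$$K^{\rm gr}(S)\otimes_KK^{\rm gr}(A)\to K^{\rm gr}(S\otimes A)$$
is an equivalence.

**(I4)** [AS, §3.3.] By construction, the map
$$\mathrm{Map}(\mathbf 1,\mathbf 1)=\coprod_{a,b}B\mathrm{GL}_a(\mathbb F)\times B\mathrm{GL}_b(\mathbb F)\longrightarrow\Omega^\infty K\simeq\mathbb Z\times B\mathrm{GL}_\infty(\mathbb F)$$
induced by $K^{\rm gr}$ sends $\mathbb F^{a|b}$ to the component $a-b$. For $b=0$ it is the usual stabilization map.

**(I5)** The group $\pi_0\mathrm{pic}(K)$ is generated by $\Sigma K$. For $KO$ this is due to Hopkins; see [MS, §7.1].

By (I1), the product $A\times B$ is both a product and a coproduct in $\mathcal B$. So $\mathcal B$ is semiadditive, addition of morphisms is direct sum of bimodules, and $\otimes$ is additive in each variable. Under $M_n\otimes A\simeq A$, the diagonal inclusion becomes $n\cdot\mathrm{id}_A=\mathbb F^n\otimes\mathrm{id}_A$. By (I3) and (I4), $K^{\rm gr}$ sends this to multiplication by $n$.

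We also use two general facts about a localization $\mathcal C\to\mathcal C[W^{-1}]$, enlarging the universe when necessary.

**(L1)** Suppose $\mathcal C$ is symmetric monoidal and $W$ is stable under tensoring with objects. Then the localization is symmetric monoidal, and lax symmetric monoidal functors inverting $W$ factor uniquely through it [L, 4.1.7.4; H, §3.2].

**(L2)** Suppose the maps $A\to A_0\to A_1\to\cdots$ become invertible in $\mathcal C[W^{-1}]$, and the presheaf $\mathrm{colim}_k\,\mathcal C(-,A_k)$ inverts $W$. Then the natural maps
$$\mathrm{colim}_k\,\mathcal C(C,A_k)\to\mathrm{colim}_k\,\mathcal C[W^{-1}](C,A_k)\leftarrow\mathcal C[W^{-1}](C,A)$$
are equivalences. Indeed, presheaves on $\mathcal C[W^{-1}]$ form the reflective subcategory of presheaves on $\mathcal C$ that invert $W$, and the reflection preserves colimits and representables.

## 3. Path algebras are pullbacks

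We write module maps on the right. A morphism $C\to B$ of $\mathrm{Bim}$ is then a finitely generated projective graded $B$-module $P$ together with a homomorphism $C\to\mathrm{End}(P)$.

Give spaces of homomorphisms the point-norm topology. Put $Y_P=\mathrm{Sing}\,\mathrm{Hom}(C,\mathrm{End}(P))$, and let $G_P$ be the singular simplicial group of the even automorphisms of $P$. The simplicial groupoid in (I1) is the union of the action groupoids of $G_P$ on $Y_P$. Hence
$$\mathrm{Map}(C,B)\simeq\coprod_{[P]}Y_P/\!\!/G_P.\tag{1}$$

**Lemma 3.1.** *Given homomorphisms $f_i\colon B_i\to B_2$ for $i=0,1$, the algebra*
$$\widetilde B=\{(b_0,b_1,\omega)\in B_0\times B_1\times C([0,1],B_2):\ \omega(i)=f_i(b_i)\}$$
*is the pullback $B_0\times_{B_2}B_1$ in $\mathcal B$, naturally in the diagram of homomorphisms.*

*Proof.* We extend a model used in [AS, §2.6] for $B=\mathbb R$. Let
$$R(C,B)=\mathrm{colim}_m\,\mathrm{Sing}\,\mathrm{Hom}^{\rm nu}(C,\mathrm{End}(B^{m|m})),$$
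where the homomorphisms need not be unital. Such a homomorphism $\varphi$ amounts to a retract $P$ of $B^{m|m}$, cut out by $\varphi(1)$, and a unital homomorphism to $\mathrm{End}(P)$. Thus
$$R(C,B)\cong\coprod_{[P]}(Y_P\times\mathrm{Emb}_P)/G_P.$$
Here $\mathrm{Emb}_P$ is the colimit over $m$ of the singular complexes of the spaces of pairs $(i,r)$, where $i\colon P\to B^{m|m}$ is even and $r$ is an even retraction of $i$. The action of $G_P$ on $\mathrm{Emb}_P$ is free.

Fix a pair $(i_0,r_0)$ at some stage $l$. The homotopy
$$\big((\cos t\cdot i,\ \sin t\cdot i_0),\ \ \cos t\cdot r+\sin t\cdot r_0\big),\qquad 0\le t\le\pi/2,$$
contracts stage $m$ inside stage $m+l$. So $\mathrm{Emb}_P$ is contractible. By (1), the forgetful map $R(C,B)\to\mathrm{Map}(C,B)$ is an equivalence. It is natural in homomorphisms of $B$.

Now $\widetilde B$ is the strict pullback of
$$B_0\times B_1\to B_2\times B_2\leftarrow C([0,1],B_2).$$
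Each stage of $R(C,-)$ takes this to a strict pullback along a path-space fibration, hence to a homotopy pullback. Filtered colimits preserve homotopy pullbacks. Finally, in $\mathcal B$ the right-hand map is equivalent to the diagonal of $B_2$. ∎

## 4. Inverting an integer

By (L1), $\mathcal B[1/n]$ is symmetric monoidal. Write $\mathrm{Map}_n$ for its mapping spaces, so that $\mathrm{Map}_1=\mathrm{Map}$. These depend only on the set of primes dividing $n$.

**Lemma 4.1.** *For $m,n\ge1$ there is a natural equivalence*
$$\mathrm{colim}_k\,\mathrm{Map}_m(C,M_{n^k}\otimes A)\simeq\mathrm{Map}_{mn}(C,A).$$

*Proof.* This is Voevodsky's permutation argument; compare [RY, §1]. Put $x=\mathbb F^{n^2}\in\mathrm{Map}(\mathbf 1,\mathbf 1)$. The left side is the telescope of the action of $x$ on $\mathrm{Map}_m(C,A)$. By (L2), it suffices to show that precomposition with $x\otimes\mathrm{id}_C$ is an equivalence on this telescope.

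That map is given by a ladder whose horizontal and vertical arrows are the action of $x$, and whose squares are filled by the flip of $x\otimes x$. The flip has determinant $(-1)^{n^2(n^2-1)/2}=1$, so it is joined to the identity in $\mathrm{GL}_{n^4}(\mathbb F)$. The ladder is therefore equivalent to the shift map of the sequence, which induces an equivalence on colimits. ∎

Since $M_{n^k}\otimes-$ is an autoequivalence, it follows that $\mathcal B\to\mathcal B[1/n]$ preserves finite coproducts and all finite limits that exist. In particular $\mathcal B[1/n]$ is semiadditive. Also, every morphism of its homotopy category is $n^{-k}$ times the class of a bimodule.

**Lemma 4.2.** *Let $n\ge2$ and $X=\mathrm{Map}_n(C,A)$. Let $[m]\colon X\to X$ be multiplication by $m\ge1$. Then all fundamental groups of $X$ are abelian, and $[m]_*\colon\pi_1(X,y)\to\pi_1(X,my)$ has image $m\cdot\pi_1(X,my)$.*

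*Proof.* Compare [RY, §§1–2]. Put $G_m=\pi_1(X,my)$. Let $t_1,\dots,t_m\colon G_1\to G_m$ be the restrictions of the sum map $G_1^m\to G_m$ to the factors. Their images commute pairwise, and $[m]_*\gamma=t_1(\gamma)\cdots t_m(\gamma)$.

For $\sigma\in\Sigma_m$, the maps $t_j$ and $t_{\sigma(j)}$ are conjugate by the loop at $my$ determined by $\sigma$. As $my=\mathbb F^m\otimes y$, this loop comes from the permutation matrix in $\pi_0\mathrm{GL}_m(\mathbb F)$. It is therefore trivial when $\sigma$ is even. So for $m\ge3$ all the $t_j$ coincide, their image is abelian, and $[m]_*\gamma=t_1(\gamma)^m=t_1(\gamma^m)$.

Take $m=n^k\ge3$. Then $[m]_*$ is bijective, so $t_1$ is bijective and $G_1$ is abelian. This holds at every base point. Conjugation is thus trivial, and $[m]_*=m\,t_1$ for every $m$.

For arbitrary $m$, choose $n^k\ge\max(m,3)$ and consider the translations
$$G_1\to G_m\to G_{n^k}\to G_{mn^k}.$$
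Both composites of two consecutive maps are bijective, by the previous paragraph applied to $y$ and to $my$. Hence $t_1\colon G_1\to G_m$ is bijective, and $[m]_*$ has image $mG_m$. ∎

## 5. The dimension drop localization

**Proposition 5.1.** *For coprime $p,q$ and every $n\ge2$, the map $\iota=\iota_{p,q}$ is an equivalence in $\mathcal B[1/n]$.*

*Proof.* By Lemma 3.1, $Z=Z_{p,q}(A)$ is the pullback of
$$M_p\otimes A\to M_{pq}\otimes A\leftarrow M_q\otimes A,$$
that is, of $A\xrightarrow{q}A\xleftarrow{p}A$. It remains so in $\mathcal B[1/n]$. Its projections $e_0,e_1\colon Z\to A$ satisfy
$$qe_0=pe_1,\qquad e_0\iota=p,\qquad e_1\iota=q.$$

A homotopy class of maps into $Z$ is determined by its composites with $e_0$ and $e_1$. Indeed, by the Mayer–Vietoris sequence and Lemma 4.2, each nonempty fibre of
$$\pi_0\mathrm{Map}_n(C,Z)\to\pi_0\mathrm{Map}_n(C,A)^2$$
has the form $G/(qG+pG)$ for an abelian group $G$. This is a point.

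Choose a power $N$ of $n$ so large that $N=ap+bq$ with integers $a,b\ge0$. Put $r=ae_0+be_1$. Then $r\iota=N$, and
$$e_0\iota r=ap\,e_0+bp\,e_1=Ne_0,\qquad e_1\iota r=aq\,e_0+bq\,e_1=Ne_1.$$
Hence $\iota r=N$ as well, and $N$ is invertible. ∎

Let $\mathcal P=\mathcal B[1/2]\times_{\mathcal B[1/6]}\mathcal B[1/3]$. By Proposition 5.1, the symmetric monoidal functor $\lambda\colon\mathcal B\to\mathcal P$ factors through $\mathcal B_Z$.

**Proposition 5.2.** *The functor $\mathcal B_Z\to\mathcal P$ is fully faithful. Moreover, $\mathcal B\to\mathcal B_Z$ is a symmetric monoidal localization, and $K^{\rm gr}$ factors through it as a lax symmetric monoidal functor.*

*Proof.* Put
$$\Phi(C,A)=\mathrm{Map}_2(C,A)\times_{\mathrm{Map}_6(C,A)}\mathrm{Map}_3(C,A).$$
The diagonal matrix inclusions make $Z_k=Z_{2^k,3^k}(A)$ into a sequence under $A$. We claim that both maps in
$$\mathrm{colim}_k\,\mathrm{Map}(C,Z_k)\to\mathrm{colim}_k\,\Phi(C,Z_k)\leftarrow\Phi(C,A)\tag{2}$$
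are equivalences. For the right-hand map this is Proposition 5.1.

For the left-hand map, Lemma 3.1 presents $Z_k$ as the pullback of
$$M_{2^k}\otimes A\to M_{6^k}\otimes A\leftarrow M_{3^k}\otimes A,$$
naturally in $k$. Both $\mathrm{Map}(C,-)$ and $\Phi(C,-)$ preserve this pullback, and filtered colimits commute with pullbacks. So it suffices to treat the sequences $M_{n^k}\otimes A$, for $n=2,3,6$, in place of $Z_k$. By Lemma 4.1 the map then becomes
$$\mathrm{Map}_n\to\mathrm{Map}_{2n}\times_{\mathrm{Map}_{6n}}\mathrm{Map}_{3n}.$$
For these three values of $n$, the target is respectively $\mathrm{Map}_2\times_{\mathrm{Map}_6}\mathrm{Map}_6$, $\mathrm{Map}_6\times_{\mathrm{Map}_6}\mathrm{Map}_3$ and $\mathrm{Map}_6$. This proves the claim.

The presheaf $\Phi(-,A)$ inverts every $\iota_{p,q}$. Hence (L2) identifies the left side of (2) with $\mathcal B_Z(C,A)$, which proves full faithfulness.

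It follows that $\mathcal B_Z$ is the localization at the class of all morphisms inverted by $\lambda$. This class is stable under tensoring with objects. The functor $K^{\rm gr}$ takes its members to maps that become equivalences after inverting $2$ and also after inverting $3$, hence to equivalences. Now apply (L1). ∎

## 6. Dualizable objects

**Proposition 6.1.** *For $n\ge1$, every dualizable object of $\mathcal B[1/n]$ is a retract of a finite-dimensional semisimple algebra.*

*Proof.* Let $A$ have dual $B$. After clearing denominators in the evaluation and coevaluation, we obtain bimodules $V\colon A\otimes B\to\mathbf 1$ and $P\colon\mathbf 1\to B\otimes A$ such that
$$(V\otimes\mathrm{id}_A)\circ(\mathrm{id}_A\otimes P)=n^k\,\mathrm{id}_A\tag{3}$$
in the homotopy category.

The bimodule $V$ is finite-dimensional. So $B$ acts on it through a finite-dimensional graded quotient $B'$. Pushing $P$ forward to $B'\otimes A$, we may replace $B$ by $B'$ in (3).

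Let $J$ be the radical of $B'$. By Taft's theorem [T], in characteristic zero a semisimple subalgebra complementary to the radical can be chosen invariant under a given finite group of automorphisms. Applied to the grading, this gives $B'=S\oplus J$ with $S$ a graded semisimple subalgebra.

The ideal $J\otimes A$ of $B'\otimes A$ is nilpotent. Finitely generated projective graded modules are determined by their reductions modulo such an ideal. Therefore our projective $B'\otimes A$-module is extended from $S\otimes A$. Restricting $V$ to $A\otimes S$, we may replace $B'$ by $S$ in (3).

Since $S$ is dualizable, the morphisms $A\otimes S\to\mathbf 1$ and $\mathbf 1\to S\otimes A$ have mates $A\to S^{\rm op}$ and $S^{\rm op}\to A$. Their composite is the left side of (3), which is invertible. ∎

**Proof of the first assertion of Theorem 3.** If the retraction exists, then $A\simeq S$ is dualizable by (I2).

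Conversely, let $A$ be dualizable. By Proposition 6.1 there are bimodules $f\colon A\to T$ and $g\colon T\to A$, with $T$ finite-dimensional semisimple, such that $gf\simeq\mathrm{id}_A$. By (1), we can identify the left module $g\otimes_Tf$ with $A$ in such a way that the right action is given by a homomorphism $\varphi\colon A\to A$ homotopic to the identity.

This action factors through the finite-dimensional semisimple algebra $T'=\mathrm{End}_T(f)$. Thus $\varphi=\beta\circ\alpha$ for homomorphisms $\alpha\colon A\to T'$ and $\beta\colon T'\to A$.

Put $\theta=\alpha\circ\beta$. For large $m$, the map $\theta$ restricts to an automorphism of $S'=\theta^m(T')$. The algebra $S'$ is semisimple, being a quotient of $T'$. Hence $\beta$ maps $S'$ isomorphically onto a graded unital subalgebra $S\subset A$, and $\varphi$ restricts to an automorphism of $S$. Also, $\varphi^{m+1}=\beta\theta^m\alpha$ has image in $S$. So
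$$\rho=(\varphi|_S)^{-(m+1)}\circ\varphi^{m+1}$$
is a homomorphic retraction onto $S$. Since $\varphi\simeq\mathrm{id}_A$, we get $\rho\simeq\varphi^{m+1}\rho=\varphi^{m+1}\simeq\mathrm{id}_A$. ∎

## 7. Invertible objects

**Proposition 7.1.** *For $n\ge1$, every invertible object of $\mathcal B[1/n]$ is equivalent to some $\mathrm{Cl}_k$.*

Since $\mathcal B^{\rm fd}$ is a full subcategory, the case $n=1$ completes the proof of Theorem 3.

*Proof.* We work in the homotopy category and write $[A,B]$ for its morphism monoids. Put $\Lambda=\mathbb Z[1/n]\cap[0,\infty)$. Then $[\mathbf 1,\mathbf 1]=\Lambda[\Pi]$, where $\Pi=\mathbb F^{0|1}$ and $\Pi^2=1$. Hence $[A,A]=\Lambda[\Pi]$ for every invertible $A$.

The word *rationally* refers to the category obtained by inverting all positive integers in the morphism monoids. For a finite group $\Gamma$, the semiring $\Lambda[\Gamma]$ embeds in $\mathbb Q_{\ge0}[\Gamma]$, so identities in it can be checked rationally. We use two observations.

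**(a)** The nonzero idempotents of $\mathbb Q_{\ge0}[\Gamma]$ are the averages $e_H$ over subgroups $H$. Indeed, the coefficients of such an idempotent sum to $1$. Its support is closed under multiplication, so it is a subgroup. The largest coefficient is an average of all the nonzero coefficients with positive weights, so they are all equal.

**(b)** If $\mathrm{Cl}_k$ and $\mathrm{Cl}_l$ are rationally isomorphic, then $k\equiv l$ modulo $4$ over $\mathbb R$, and modulo $2$ over $\mathbb C$. To see this, apply $\pi_*K^{\rm gr}\otimes\mathbb Q$.

A *link of weight $c$* from $A$ to $E$ is a pair $f\colon A\to E$, $g\colon E\to A$ with $gf=c\cdot\mathrm{id}_A$ and $0<c\in\Lambda$. Links compose, and their weights multiply.

If $A$ and $E$ are both invertible, a link also satisfies $fg=c$. For $fg/c$ is rationally an idempotent with image $A$, so by (a) it is $1$ or $(1+\Pi)/2$. The second case would force $\Pi=1$ on $A$.

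Over $\mathbb R$, extension and restriction of scalars give links of weight $4$ in both directions between $\mathbb R$ and $\mathbb H$. This is because $\mathbb H\cong\mathbb R^4$, and $\mathbb H\otimes_{\mathbb R}\mathbb H\cong\mathbb H^4$ as an $(\mathbb H,\mathbb H)$-bimodule.

From now on let $A$ be invertible.

*Step 1. Suppose $\mathbb F=\mathbb R$ and $(f,g)$ is a link of weight $c$ from $A$ to $D=\mathbb C\otimes\mathrm{Cl}_k$. Then $c\in2\Lambda$, and there is a link of weight $2c$ from $A$ to $\mathrm{Cl}_k$ or to $\mathrm{Cl}_{k+2}$.*

We have $[D,D]\cong[\mathbb C,\mathbb C]=\Lambda[\Gamma]$, where $\Gamma\cong(\mathbb Z/2)^2$ is generated by $\Pi$ and complex conjugation. By (a), $fg=c\,e_H$ for a subgroup $H$. Rationally, $A$ is the image of $e_H$, so its endomorphism semiring is $\mathbb Q_{\ge0}[\Gamma/H]$. This must equal $\mathbb Q_{\ge0}[\Pi]$. Hence $H=\{1,\sigma\}$, where $\sigma$ is one of the two elements of $\Gamma\setminus\{1,\Pi\}$. Thus $fg=\frac c2(1+\sigma)$, and so $c\in2\Lambda$.

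For $E\in\{\mathrm{Cl}_k,\mathrm{Cl}_{k+2}\}$, choose an equivalence $\mathbb C\otimes E\simeq D$ in $\mathcal B$. Extension and restriction of scalars give $i\colon E\to D$ and $t\colon D\to E$ with
$$ti=2,\qquad it=1+\sigma_E,\qquad \sigma_E\in\Gamma\setminus\{1,\Pi\}.$$
So $E$ is rationally the image of $(1+\sigma_E)/2$. By (b), the two choices of $E$ give different elements $\sigma_E$. Choose the one with $\sigma_E=\sigma$. Then
$$(gi)(tf)=g(1+\sigma)f=\tfrac2c\,gfgf=2c.$$

*Step 2. There are a Clifford algebra $E$ and finitely many links from $A$ to $E$ whose weights generate the unit ideal of $\mathbb Z[1/n]$.*

By Proposition 6.1 and (I2), we can write $\mathrm{id}_A=\sum_jg_jf_j$, where the $j$-th term factors through an algebra $D_j$ of the form $\mathrm{Cl}_k$ or, over $\mathbb R$, $\mathbb C\otimes\mathrm{Cl}_k$. Coefficients in $\Lambda[\Pi]$ are nonnegative. Therefore $g_jf_j=c_j\in\Lambda$ and $\sum c_j=1$. Discard the zero terms.

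By Step 1, for each $j$ there is a link of weight $c_j$ or $2c_j$ from $A$ to a Clifford algebra $E_j$. If $n$ is odd, some $c_j$, say $c_1$, lies outside $2\Lambda$. Then $D_1$ is itself a Clifford algebra, and we take $E_1=D_1$ with weight $c_1$. In particular, if $n=1$ then $c_1=1$ and $A\simeq E_1$, which proves the proposition in that case.

Put $E=E_1$. Every $E_j$ is rationally isomorphic to $A$, hence to $E$. By (b) and (I2), either $E_j\simeq E$, or $\mathbb F=\mathbb R$ and $E_j\simeq\mathbb H\otimes E$. Composing links, we get links from $A$ to $E$ of weights
$$d_j\in\{c_j,\,2c_j,\,4c_j,\,8c_j\},$$
with $d_1=c_1$ if $n$ is odd. The ideal generated by the $d_j$ contains $8$. If $n$ is odd, it also contains the odd element $c_1$. In both cases it is the unit ideal.

*Step 3. If $n\ge2$, these links combine to an equivalence.*

Rename the links of Step 2 as $(f_j,g_j)$. All $f_j$ and $g_j$ are rational isomorphisms, and the units of $\mathbb Q_{\ge0}[\Pi]$ are $\mathbb Q_{>0}\cup\mathbb Q_{>0}\Pi$. After multiplying both $f_j$ and $g_j$ by $\Pi$ where necessary, we have rationally
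$$g_j=u_j\,g_1,\qquad f_j=v_j\,g_1^{-1},\qquad u_j,v_j\in\mathbb Q_{>0},\qquad u_jv_j=d_j.$$

Let $u>0$ generate the group $\sum\mathbb Zu_j$. The positive integers $u_j/u$ have greatest common divisor $1$. So every sufficiently large integer, and in particular some power of $n$, is a nonnegative integral combination of them. Hence $u=\sum a_ju_j$ with $a_j\in\Lambda$. Likewise, the positive generator $v$ of $\sum\mathbb Zv_j$ equals $\sum b_jv_j$ with $b_j\in\Lambda$.

Put $g=\sum a_jg_j$ and $f=\sum b_jf_j$. Then $gf=uv$ and $fg=uv$, as one checks rationally. In particular $uv\in\Lambda$. It divides every $d_j$, so it is a unit by Step 2. Therefore $A\simeq E$. ∎

## 8. Proofs of Theorems 1 and 2

For coprime $a,b$, Zariski descent gives
$$\mathrm{Mod}(K)\simeq\mathrm{Mod}(K[1/a])\times_{\mathrm{Mod}(K[1/ab])}\mathrm{Mod}(K[1/b]).\tag{4}$$
Recall also that $\mathrm{pic}$ takes pullbacks of symmetric monoidal $\infty$-categories to pullbacks of connective spectra [MS, §2.2].

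**Lemma 8.1.** *Every invertible $K[1/n]$-module $M$ is a shift of $K[1/n]$.*

*Proof.* Suppose first that $K=KU$ or that $n$ is even. Then $R_*=\pi_*K[1/n]=\mathbb Z[1/n][x^{\pm1}]$ is a graded principal ideal domain. The modules $M$ and $M^{-1}$ are perfect, so their homotopy modules are finitely generated. The Künneth sequence gives an injection
$$\pi_*M\otimes_{R_*}\pi_*M^{-1}\to R_*$$
with torsion cokernel. So both homotopy modules have rank one and no torsion. Thus $\pi_*M$ is free of rank one.

Now let $K=KO$ and let $n$ be odd. By the first case, $M[1/2]\simeq\Sigma^kKO[1/2n]$ for some $k$. By (4), $M$ and $\Sigma^kKO[1/2]$ glue to an invertible $KO$-module. This is a shift of $KO$ by (I5). ∎

**Proof of Theorem 2.** By (L1), $K^{\rm gr}[1/n]$ descends to a lax symmetric monoidal functor $\mathcal B[1/n]\to\mathrm{Mod}(K[1/n])$. The Künneth equivalence (I3) passes to retracts. By Proposition 6.1, the functor is therefore strong monoidal on dualizable objects. It thus induces a map of spectra
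$$\kappa\colon\mathrm{pic}(\mathcal B[1/n])\to\mathrm{pic}(K[1/n]).$$
We check that $\kappa$ is an isomorphism on each homotopy group.

*Degree $0$.* Surjectivity follows from Lemma 8.1 and $K^{\rm gr}(\mathrm{Cl}_k)\simeq\Sigma^kK$.

For injectivity, Proposition 7.1 lets us consider only $\mathrm{Cl}_k$ with $\Sigma^kK[1/n]\simeq K[1/n]$. Comparing homotopy groups gives three cases.

- Over $\mathbb C$ we get $2\mid k$, so $\mathrm{Cl}_k\simeq\mathbf 1$.
- Over $\mathbb R$ with $n$ odd we get $8\mid k$, so $\mathrm{Cl}_k\simeq\mathbf 1$.
- Over $\mathbb R$ with $n$ even we get $4\mid k$. The links of weight $4$ show that $\mathrm{Cl}_4\simeq\mathbb H\simeq\mathbf 1$ in $\mathcal B[1/n]$, so again $\mathrm{Cl}_k\simeq\mathbf 1$.

*Degree $1$.* The units of $\Lambda[\Pi]$ are the elements $u$ and $u\Pi$, with $u$ a positive unit of $\mathbb Z[1/n]$. By (I4) they map to $u$ and $-u$. This is a bijection onto $\mathbb Z[1/n]^\times$.

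*Degrees at least $2$.* We must compare the identity components of $\mathrm{Map}_n(\mathbf 1,\mathbf 1)$ and $\Omega^\infty K[1/n]$. By Lemma 4.1 and (I4), the comparison map is the sequential colimit of the stabilization maps
$$B\mathrm{GL}_{n^k}(\mathbb F)\to\{n^k\}\times B\mathrm{GL}_\infty(\mathbb F).$$
Since $n\ge2$, their connectivity tends to infinity with $k$. So the colimit is an equivalence. ∎

**Proof of Theorem 1.** Proposition 5.2 provides the symmetric monoidal structure on $\mathcal B_Z$ and the lax symmetric monoidal functor $K^{\rm gr}\colon\mathcal B_Z\to\mathrm{Mod}(K)$.

An invertible object of $\mathcal B_Z$ stays invertible in $\mathcal B[1/2]$ and in $\mathcal B[1/3]$. Its Künneth maps are therefore equivalences after inverting $2$ and after inverting $3$, hence are equivalences. So $K^{\rm gr}$ induces a map of Picard spectra. By the uniqueness in (L1), it fits into a commutative square
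$$\begin{array}{ccc}
\mathrm{pic}(\mathcal B_Z)&\longrightarrow&\mathrm{pic}(\mathcal B[1/2])\times_{\mathrm{pic}(\mathcal B[1/6])}\mathrm{pic}(\mathcal B[1/3])\\[2pt]
\downarrow&&\downarrow\\[2pt]
\mathrm{pic}(K)&\longrightarrow&\mathrm{pic}(K[1/2])\times_{\mathrm{pic}(K[1/6])}\mathrm{pic}(K[1/3]).
\end{array}$$

The bottom map is an equivalence by (4), and the right map is an equivalence by Theorem 2. On underlying spaces, the top map is an inclusion of components by Proposition 5.2. Hence so is the left map. Its image contains every $\Sigma^kK\simeq K^{\rm gr}(\mathrm{Cl}_k)$, so by (I5) it is an equivalence. ∎
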